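\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\stsp}{\mathbb{E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vc}[1]{{\boldsymbol #1}}
\newcommand{\vpi}{\vc\pi}
\newcommand{\vtau}{\vc\tau}
\newcommand{\vone}{\vc 1}
\newcommand{\vzero}{\vc 0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Poisson's equation for quasi-birth-and-death processes:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dendievel, Latouche and Liu have solved Poisson's equation for a
positive recurrent quasi-birth-and-death process in terms of the reward
collected until the first return to level zero, and have given an
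explicit formula for that reward. We prove their theorem, under its
original hypotheses, by using one elementary substitution twice: first
with a reward carried by a single state, where boundedness identifies the
solution, and then with the given reward. Their formula for the
deviation matrix follows, together with the existence of that matrix, by
dominated convergence. The M/M/1 queue serves as an illustration.
\end{abstract}

\section{Introduction}

Given the transition matrix $P$ of a Markov chain on a countable set
$\stsp$ and a vector $\vc g$ of rewards, Poisson's equation asks for a
vector $\vc h$ such that
\begin{equation}\label{e:poisson}
(I-P)\vc h=\vc g .
\end{equation}
Its solutions are the relative value functions of Markov decision theory,
and they provide the martingales behind limit theorems for additive
functionals; see Makowski and Shwartz~\cite{ms02} and Glynn and
Infanger~\cite{gi22}.

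The chains considered here are quasi-birth-and-death processes (QBDs).
Their states are grouped in levels $\ell(n)=\{(n,i):1\le i\le m\}$,
$n\ge0$, with $m$ finite, and
\begin{equation}\label{e:P}
P=\begin{bmatrix}
B & A_1 & & \\
A_{-1} & A_0 & A_1 & \\
 & A_{-1} & A_0 & \ddots\\
 & & \ddots & \ddots
\end{bmatrix},
\end{equation}
all blocks being of order $m$. The matrices $P$ and $A=A_{-1}+A_0+A_1$
are taken to be irreducible and the chain to be positive recurrent. The
row vector $\vpi$ is its stationary distribution, $\vone$ is a column of
ones, and $\vpi_n$, $\vc g_n$, $\vc h_n$ are the parts of $\vpi$,
$\vc g$, $\vc h$ that belong to level $n$.

The main theorem of Dendievel, Latouche and Liu~\cite[Theorem~3.3]{dll13}
makes two assertions about the vector $\vc y$ of expected rewards
collected before the first return to level $0$. One is an explicit
expression for $\vc y$ in terms of the usual matrices $G$, $R$ and $U$.
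The other is a solution of (\ref{e:poisson}) built on $\vc y$. The proof
there starts from the regenerative solution of \cite[Theorem~9.5]{ms02},
transfers it from returns to a state to returns to a set, and evaluates
$\vc y$ by decomposing trajectories, with the help of the probabilistic
interpretation of the powers of $R$. A separate argument gives the
deviation matrix \cite[Theorem~4.2]{dll13}.

Other routes have been followed since. Bini {\em et al.}~\cite{bdlm16}
describe all solutions by means of resolvent triples of a matrix
polynomial, and recover the solution of \cite{dll13} as a special case.
Liu, Liu and Zhao~\cite{llz22} treat more general chains by censoring,
and take the expected numbers of visits before absorption in level $0$
from Zhao, Li and Braun~\cite{zlb03}. Closest to our approach are Li and
Cao~\cite[Section~2.4]{lc13}, who write the $RG$-factorization of $I-P$
(see Li~\cite[Chapter~2]{li10}) and invert its infinite triangular
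factors. That procedure leaves aside the convergence of the series and
the identification of $\vc y$. The latter is not a matter of algebra
alone, since the linear system satisfied by $\vc y$ has other solutions.

Our purpose is to show that both assertions follow from a single
substitution, Lemma~\ref{t:key}. The identity in that lemma is the
$RG$-factorization read one row at a time, and we claim no novelty for
it. The simplification lies in using it to identify $\vc y$ as well: for a
reward carried by one state it produces a {\em bounded} solution, and
bounded solutions are unique. As a result we need no general theorem on
Poisson's equation for infinite chains, no interpretation of the powers
of $G$ or $R$, no inversion of infinite factors and no spectral theory of
matrix polynomials.

Section~\ref{s:general} contains two elementary lemmas on countable
chains, of which only the first is needed for the main theorem. That
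theorem is proved in Section~\ref{s:qbd}, and the deviation matrix is
deduced from it in Section~\ref{s:deviation}. We end in
Section~\ref{s:queue} with the M/M/1 queue.

\section{General Markov chains}\label{s:general}

We begin with the finite case. If a finite stochastic matrix $S$ has a
unique invariant probability vector $\vc\nu$, then the group inverse of
$I-S$ is $(I-S)^\#=(I-S+\vone\vc\nu)^{-1}-\vone\vc\nu$, and
\begin{equation}\label{e:group}
(I-S)(I-S)^\#=I-\vone\vc\nu
\end{equation}
(Meyer~\cite{meyer75}).

Now let $\{X_t\}$ be an irreducible recurrent chain on a countable set
$\stsp$. Fix a non-empty set $C$ of states, and put
$T=\inf\{t\ge1:X_t\in C\}$. Denote by $H$ the restriction of $P$ to the
states outside $C$, and define
\[
W=\sum_{t\ge0}H^t .
\]
For $i,j\notin C$ we have $(H^t)_{ij}=\P[X_t=j,\,T>t\,|\,X_0=i]$, so that
$W_{ij}$ is the mean number of visits to $j$ before time $T$, starting
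from $i$.

\begin{lemma}\label{t:bounded}
Let $\vc e_j$ be the indicator vector of a state $j\notin C$. If $\vc f$
is bounded and $(I-H)\vc f=\vc e_j$, then $\vc f$ is the $j$th column of
$W$.
\end{lemma}

\begin{proof}
By iteration, $\vc f=\sum_{0\le t<r}H^t\vc e_j+H^r\vc f$. The $i$th entry
of the last term is at most $\P[T>r\,|\,X_0=i]\,\sup_k|f_k|$ in absolute
value, and by recurrence this tends to $0$ as $r\to\infty$.
\end{proof}

For a positive recurrent chain, the deviation matrix is
\begin{equation}\label{e:deviation}
\DD=\sum_{t\ge0}(P^t-\vone\vpi),
\end{equation}
provided that the series converges entry by entry.

\begin{lemma}\label{t:limit}
Let the chain be irreducible, aperiodic and positive recurrent. If a
matrix $K$ satisfies $(I-P)K=I-\vone\vpi$ and all entries of $\vpi|K|$
are finite, then $\DD$ exists and $\DD=(I-\vone\vpi)K$.
\end{lemma}

\begin{proof}
From $\vpi P^t=\vpi$ we get $(P^t)_{ij}\le\pi_j/\pi_i$. Hence $P^t|K|$ is
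finite for every $t$, and we may multiply the equation for $K$ by $P^t$
and add, to find
\[
\sum_{0\le t<r}(P^t-\vone\vpi)=K-P^rK .
\]
As $r\to\infty$, $(P^r)_{ij}\to\pi_j$ for all $i$, $j$
(Norris~\cite[Theorem~1.8.3]{norris97}). The bound $\pi_j/\pi_i$ and
dominated convergence then give $P^rK\to\vone\vpi K$.
\end{proof}

Both arguments are classical. For the first, see
\cite[Section~4.2]{norris97}. The telescoping sum in the second is used,
for instance, in \cite[Section~2]{gi22}, where the limit is taken by
renewal theory.

\section{The case of QBDs}\label{s:qbd}

From now on $P$ is given by (\ref{e:P}), and $T$, $H$ and $W$ refer to
$C=\ell(0)$. The blocks of $W$ are written $W_{nk}$, with $n,k\ge1$.

We recall the three matrices that appear in the theorem. For the chain
started in $(1,i)$, $G_{ij}$ is the probability of entering level $0$ at
$(0,j)$, and $U_{ij}$ is the probability that the first return to level
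$1$ occurs at $(1,j)$ and precedes $T$. For the chain started in $(0,i)$,
$R_{ij}$ is the mean number of visits to $(1,j)$ before $T$. Since level
$0$ is accessible from every state, the series
$N=\sum_{r\ge0}U^r=(I-U)^{-1}$ converges. It counts the visits to level
$1$ before $T$, starting from level $1$, and
\begin{equation}\label{e:GRU}
U=A_0+A_1G,\qquad R=A_1N,\qquad G=NA_{-1},
\end{equation}
as one sees by looking at the first step for $U$ and $R$, and at the last
step for $G$. By recurrence, $G$ is stochastic. The matrix $P_*=B+A_1G$
governs the successive visits to level $0$, and so it is stochastic and
irreducible. Finally,
\begin{equation}\label{e:pi}
\vpi_0P_*=\vpi_0,\qquad \vpi_n=\vpi_0R^n,\qquad {\rm sp}(R)<1,
\end{equation}
where ${\rm sp}$ is the spectral radius. All this is standard (Latouche
and Ramaswami~\cite[Chapter~6]{lr99}), and Remark~\ref{r:pi} shows that
(\ref{e:pi}) is also a by-product of our argument.

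\begin{lemma}\label{t:key}
Suppose that three sequences of vectors of size $m$ are related by
\begin{align}
\vc s_n&=\vc g_n+R\vc s_{n+1}, && n\ge0, \label{e:down}\\
\vc h_n&=G\vc h_{n-1}+N\vc s_n, && n\ge1. \label{e:up}
\end{align}
Then $((I-P)\vc h)_n=\vc g_n$ for $n\ge1$, and
$((I-P)\vc h)_0=\vc g_0+(I-P_*)\vc h_0-\vc s_0$.
\end{lemma}

\begin{proof}
Since $A_1N=R$, the two recursions give
$A_1\vc h_{n+1}=A_1G\vc h_n+\vc s_n-\vc g_n$ for $n\ge0$. We substitute
this in the $n$th block of $(I-P)\vc h$. For $n=0$ the result is the
stated expression. For $n\ge1$ it is, by (\ref{e:GRU}) and (\ref{e:up}),
\begin{align*}
&(I-A_0-A_1G)\vc h_n-A_{-1}\vc h_{n-1}-\vc s_n+\vc g_n\\
&\qquad=(I-U)(\vc h_n-G\vc h_{n-1})-\vc s_n+\vc g_n=\vc g_n. \qedhere
\end{align*}
\end{proof}

Note that (\ref{e:up}) is equivalent to
\begin{equation}\label{e:unrolled}
\vc h_n=G^n\vc h_0+\sum_{1\le j\le n}G^{n-j}N\vc s_j,\qquad n\ge1 .
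\end{equation}
We may now prove the main theorem.

\begin{theorem}[{\cite[Theorem~3.3]{dll13}}]\label{t:main}
Let the QBD be irreducible and positive recurrent, and suppose that
$\sum_{n\ge0}\vpi_0R^n|\vc g_n|<\infty$. The expectations
\[
y_{(n,i)}=\E\Big[\sum_{0\le t<T}g_{X_t}\,\Big|\,X_0=(n,i)\Big]
\]
converge absolutely, and
\begin{align}
\vc y_n&=\sum_{0\le i\le n-1}G^i(I-U)^{-1}\sum_{l\ge0}R^l\vc g_{n-i+l},
\qquad n\ge1, \label{e:yn}\\
\vc y_0&=\vc g_0+A_1\vc y_1=\sum_{l\ge0}R^l\vc g_l . \label{e:y0}
\end{align}
If in addition $\sum_{n\ge0}\vpi_0R^n\vc g_n=0$, then for every constant
$c$ the vector $\vc h$ defined by
\begin{equation}\label{e:h}
\vc h_0=(I-P_*)^\#\vc y_0+c\vone,\qquad
\vc h_n=\vc y_n+G^n\vc h_0,\quad n\ge1,
\end{equation}
satisfies $(I-P)\vc h=\vc g$.
\end{theorem}

\begin{proof}
We first apply Lemma~\ref{t:key} to the indicator of one state in a level
$k\ge1$, that is, to the reward equal to a coordinate vector $\vc e$ in
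level $k$ and to $\vzero$ elsewhere. Take $\vc s_n=R^{k-n}\vc e$ for
$n\le k$ and $\vc s_n=\vzero$ for $n>k$, so that (\ref{e:down}) holds,
and run (\ref{e:up}) from $\vc h_0=\vzero$. Above level $k$ we have
$\vc h_n=G\vc h_{n-1}$, with $G$ stochastic, and so $\vc h$ is bounded.
As $\vc h_0=\vzero$, Lemma~\ref{t:key} says that $I-H$ maps
$(\vc h_n)_{n\ge1}$ to the indicator. Therefore $\vc h_n=W_{nk}\vc e$ by
Lemma~\ref{t:bounded}, and (\ref{e:unrolled}) yields
\begin{equation}\label{e:W}
W_{nk}=\sum_{1\le j\le\min(n,k)}G^{n-j}NR^{k-j},\qquad n,k\ge1 .
\end{equation}

For the given reward $\vc g$, take
$\vc s_n=\sum_{l\ge0}R^l\vc g_{n+l}$. These series converge absolutely,
because $\vpi_n$ is strictly positive and
$\vpi_n\sum_{l\ge0}R^l|\vc g_{n+l}|=\sum_{k\ge n}\vpi_0R^k|\vc g_k|$ is
finite, and they satisfy (\ref{e:down}). By (\ref{e:W}),
\begin{equation}\label{e:ys}
\vc y_n=\sum_{k\ge1}W_{nk}\vc g_k=\sum_{1\le j\le n}G^{n-j}N\vc s_j,
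\qquad n\ge1 .
\end{equation}
Here everything converges absolutely, since the same computation with
$|\vc g|$ has nonnegative terms and a finite result. This is
(\ref{e:yn}), with $i=n-j$. From level $0$, the first step either ends
the excursion or leads to level $1$, so that
$\vc y_0=\vc g_0+A_1\vc y_1=\vc g_0+R\vc s_1=\vc s_0$, which is
(\ref{e:y0}).

The additional hypothesis reads $\vpi_0\vc s_0=0$. The invariant
probability vector of $P_*$ is proportional to $\vpi_0$, so
(\ref{e:group}) shows that the vector $\vc h$ of (\ref{e:h}) has
$(I-P_*)\vc h_0=\vc s_0$. It satisfies (\ref{e:unrolled}) by
(\ref{e:ys}), and Lemma~\ref{t:key} gives $(I-P)\vc h=\vc g$.
\end{proof}

\begin{remark}\label{r:pi}
No work is hidden in the quoted relations (\ref{e:pi}). They are used
neither in Lemma~\ref{t:key} nor in the first paragraph of the proof
above, and they may be recovered from these. Indeed,
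$\vpi(I-P)\vc h=0$ when $\vc h$ is bounded, and the lemma then gives
\[
\vpi\vc g+\vpi_0(I-P_*)\vc h_0=\vpi_0\vc s_0 .
\]
With $\vc g_n=\vc s_n=\vzero$ and $\vc h_n=G^n\vc h_0$, for an arbitrary
$\vc h_0$, this is $\vpi_0P_*=\vpi_0$. With the sequences of that first
paragraph, it is $\vpi_k\vc e=\vpi_0R^k\vc e$. Lastly, $\vpi_0$ is
strictly positive and $\vpi_0R^k=\vpi_k\to\vzero$, so that $R^k\to0$.
\end{remark}

\begin{remark}
Equation (\ref{e:W}) gathers the three expressions for $W_{nk}$ in
\cite[Lemma~4.1]{dll13}. They are found there by factoring $I-H$, after
which a further analysis of trajectories shows that the resulting inverse
is the minimal nonnegative one. The boundedness of its columns makes that
analysis unnecessary.
\end{remark}

Let $\vtau$ be the vector with entries $\E[T\,|\,X_0=(n,i)]$.

\begin{corollary}[{\cite[Corollary~3.4]{dll13}}]\label{t:tau}
The matrix $G$ has a unique invariant probability vector $\vc\gamma$. One
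has $\vtau_0=(I-R)^{-1}\vone$ and, for $n\ge1$,
\[
\vtau_n=\sum_{0\le i\le n-1}G^iN\vtau_0
=\big((I-G^n)(I-G)^\#+n\vone\vc\gamma\big)(I-U)^{-1}(I-R)^{-1}\vone .
\]
\end{corollary}

\begin{proof}
If $G\vc v=\vc v$, then $(I-A_0-A_1G)G=A_{-1}$ gives $A\vc v=\vc v$, and
$\vc v$ is constant since $A$ is irreducible. Thus $I-G$ has rank $m-1$
and $\vc\gamma$ is unique. Equations (\ref{e:yn},~\ref{e:y0}) with
$\vc g=\vone$ give $\vtau_0$ and the first expression for $\vtau_n$. The
second follows because $G^i=(G^i-G^{i+1})(I-G)^\#+\vone\vc\gamma$, by
(\ref{e:group}).
\end{proof}

\section{Deviation matrix}\label{s:deviation}

It is observed in \cite[Section~4]{dll13} that Theorem~\ref{t:main} could
be used to compute $\DD$. The proof given there proceeds instead by block
elimination, and relies on prior results for the existence of $\DD$ and
for its characterization as the unique solution of a linear system. With
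Lemma~\ref{t:limit}, the formula and the existence of $\DD$ are obtained
together.

\begin{theorem}[{\cite[Theorem~4.2]{dll13}}]\label{t:dev}
Let the QBD be irreducible, aperiodic and positive recurrent. The series
(\ref{e:deviation}) converges and $\DD=(I-\vone\vpi)K$, where $K$ has the
blocks
\begin{align*}
K_{0k}&=(I-P_*)^\#(I-\vtau_0\vpi_0)R^k, && k\ge0,\\
K_{nk}&=W_{nk}-\vtau_n\vpi_k+G^nK_{0k}, && n\ge1,\ k\ge0,
\end{align*}
with $W_{n0}=0$ and $W_{nk}$ given by (\ref{e:W}) for $k\ge1$.
\end{theorem}

\begin{proof}
Each column $\vc g$ of $I-\vone\vpi$ is bounded and has $\vpi\vc g=0$, so
that Theorem~\ref{t:main} applies to it. We treat together the $m$
columns of level $k$, whose block in level $n$ is
$\delta_{nk}I-\vone\vpi_k$. By (\ref{e:y0}) and (\ref{e:ys}), the
corresponding blocks of $\vc y$ are
\[
R^k-(I-R)^{-1}\vone\vpi_k=(I-\vtau_0\vpi_0)R^k
\]
in level $0$ and $W_{nk}-\vtau_n\vpi_k$ in level $n\ge1$. The columns of
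$K$ are thus the solutions (\ref{e:h}) with $c=0$, and
$(I-P)K=I-\vone\vpi$.

Now $W_{nk}$ is nonnegative with $W_{nk}\vone\le\vtau_n$, the matrix
$G^n$ is stochastic, and $\vtau_n=O(n)$ by Corollary~\ref{t:tau}. Hence
$K_{nk}=O(n)$ for fixed $k$. Since $\vpi_n$ decays geometrically by
(\ref{e:pi}), the entries of $\vpi|K|$ are finite, and
Lemma~\ref{t:limit} applies.
\end{proof}

\section{Application to the M/M/1 queue}\label{s:queue}

After uniformization, the M/M/1 queue is the QBD with $m=1$, $A_1=p$,
$A_{-1}=q$, $A_0=1-p-q$ and $B=1-p$, where $0<p<q$ and $p+q\le1$. With
$\rho=p/q$ we have $G=P_*=1$, $N=1/q$, $R=\rho$ and
$\pi_n=(1-\rho)\rho^n$. Equation (\ref{e:W}) and Corollary~\ref{t:tau}
become
\[
W_{nk}=\frac{\rho^{\max(k-n,0)}-\rho^k}{q-p},\qquad
\tau_n=\frac{n}{q-p},\qquad n,k\ge1 .
\]
The role of boundedness is visible here. The unbounded sequence
$f_n=\rho^{-n}-1$ satisfies $(I-H)\vc f=\vzero$, so that any multiple of
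it may be added to a column of $W$ without affecting the equation
$(I-H)W=I$.

Since $(I-P_*)^\#=0$, Theorem~\ref{t:dev} gives, for all $n,k\ge0$,
\begin{align*}
(q-p)K_{nk}&=\rho^{\max(k-n,0)}-\rho^k-n(1-\rho)\rho^k,\\
(q-p)(\vpi K)_k&=k(1-\rho)\rho^k-\rho^{k+1},
\end{align*}
and therefore
\[
\DD_{nk}=\frac{\rho^{\max(k-n,0)}-(n+k+1)(1-\rho)\rho^k}{q-p}.
\]
This is the discrete-time form of the formula of Koole~\cite{koole98}.

\end{document}
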